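\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\Prob}{\mathbb P}
\newcommand{\M}{\mathcal M}
\newcommand{\PG}{P_\Gamma}

\title{Quasi-invariance of the gamma process by coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof that the law of the gamma process is
quasi-invariant under multiplication by any positive function with summable
logarithm. The process and its image are cut out of one Poisson process in such
a way that they coincide with positive probability, and the Radon--Nikodym
density is the ratio of the two conditional probabilities of this coincidence.
The proof uses no Laplace transforms, no approximation, and no general theorem
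on the equivalence of measures.

\smallskip
{\it Keywords.} Gamma process, multiplicative quasi-invariance, coupling,
scale-invariant Poisson process.
\end{abstract}

\tableofcontents

\section{Introduction}\label{s:intro}

This note is devoted to a simple proof of the central result of Tsilevich,
Vershik and Yor~\cite[Theorem~3]{TVY00}, the multiplicative quasi-invariance of
the gamma process. The idea is already visible for the classical gamma process
$\gamma=(\gamma_s,\,s\le t)$ and a constant multiplier $a\in(0,1)$, so we start
with this case.

Take a Poisson process of points $(x,z)\in[0,t]\times(0,\infty)$ with mean
measure $dx\,dz/z$, and give each point an independent standard exponential mark
$u$. The points with $z<u$ are the times and sizes of the jumps of a gamma
process $\gamma$. Let $E$ be the event that all these points satisfy the
stronger inequality $z<au$.

\begin{description}
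\item[1. Scale invariance.]
The measure $dz/z$ is invariant under dilations. Hence the points with $z<au$
are the jumps of a copy of $a\gamma$. The number of points with $au\le z<u$ is
independent of this copy and is Poisson with mean $t\log(1/a)$. Thus
$\Prob(E)=a^t$, and {\it $a\gamma$ has the law of $\gamma$ conditioned on $E$}.

\item[2. Lack of memory.]
A mark known to exceed $z$ exceeds $z/a$ with probability $e^{-(1/a-1)z}$.
Multiplying over the jumps, we get
$\Prob(E\mid\gamma)=e^{-(1/a-1)\gamma_t}$.
\end{description}
Bayes' formula now gives the desired property.
\begin{description}
\item[3. Quasi-invariance.]
The law of $a\gamma$ has density $a^{-t}e^{-(1/a-1)\gamma_t}$ with respect to
the law of $\gamma$.
\end{description}

When $a$ is a function taking values on both sides of $1$, each of the two
processes may have jumps that the other lacks. The argument survives if we take
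for $E$ the event that they coincide, and condition on each of them in turn.
The mean number of unmatched jumps is the integral of $|\log a|$, which is
exactly the quantity that the theorem assumes to be finite.

\medskip
The theorem goes back to the work of Gelfand, Graev and Vershik on
representations of current groups~\cite{GGV83,GGV85}. We know of three direct
approaches to it. The shortest, that of~\cite{TV99,TVY00,TVY01}
(see also~\cite{Ve08}), compares Laplace transforms. It has two analytic inputs.
One is the uniqueness theorem for Laplace transforms of measures on a space of
measures. The other is the formula for the transform of the gamma process,
evaluated at $1/a-1+b$ for test functions $b\ge0$. Such functions may be
unbounded and may change sign, so the formula has to be extended beyond the
non-negative functions for which it is stated in~\cite{TVY00}; this can be done
with Campbell's theorem. The second approach~\cite{LS01,IL18} goes through
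general theorems on the equivalence of Poisson measures, which originate
in~\cite{Sk57,Ta90}. The third~\cite{RYZ08} uses exponential martingales and
again ends with a Laplace transform. It covers random and non-linear
transformations, but its multipliers are bounded away from $0$ and $\infty$.

The simplification offered here lies in what the proof needs. Once its two
inputs are granted, the calculation of~\cite{TVY00} takes only a few lines. We
dispense with both inputs, and use instead only properties that can be read off
the construction of a Poisson process. The only integrals to be evaluated are
$\int_s^t dz/z$ and $\int_s^\infty e^{-u}du$, one for each factor of the
density. Unbounded multipliers require no separate treatment, and the almost sure
convergence of the integrals in the statement comes out of the same argument.

The ingredients are not new. In the coordinates $(z/u,u)$, our representation of
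the gamma process is Bondesson's series~\cite{Bo82}. For constant multipliers,
the coupling is the self-similar additive gamma process as described by Pitman
and You~\cite[Theorem~4.1 and Example~4.2]{PY21}. Deleting jumps by means of
exponential marks is a familiar way to realize an exponential change of measure;
see, for instance, Miermont~\cite[Section~2.2]{Mi05}. What we add is the
two-sided computation of the probability of coincidence, which combines these
ideas into a proof of the full theorem. We do not know of an earlier appearance
of this proof.

\medskip
Section~\ref{s:def} recalls the definition of the gamma process and lists the
facts about Poisson processes that we use. Section~\ref{s:main} contains the
theorem and its complete proof. Section~\ref{s:further}, which is not needed for
that proof, uses the same coupling to examine the hypotheses.

\section{Poisson processes and the gamma process}\label{s:def}

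We write $\R_+=(0,\infty)$, $t^+=\max(t,0)$ and $\log^+t=(\log t)^+$.

A Poisson process $\Pi$ with $\sigma$-finite non-atomic mean measure $m$ on a
standard Borel space is constructed as follows. Split the space into countably
many pieces $B$ with $m(B)<\infty$. Independently in each piece, place a Poisson
number, with mean $m(B)$, of i.i.d.\ points with law $m|_B/m(B)$. The law of
$\Pi$ depends only on $m$. We use three textbook properties
(see~\cite[Chapters~2 and~5]{Ki93} or~\cite[Chapters~3 and~5]{LP17}).

\begin{description}
\item[Restriction.] The parts of $\Pi$ in disjoint measurable sets are
independent Poisson processes. The number of points in a set $B$ is Poisson with
mean $m(B)$, and is a.s.\ infinite if $m(B)=\infty$.

\item[Mapping.] A Borel automorphism that preserves $m$ preserves the law
of~$\Pi$.

\item[Marking.] Let $m(dy,du)=\mu(dy)K(y,du)$, where $\mu$ is $\sigma$-finite
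and non-atomic and $K$ is a probability kernel. Then the points $y$ form a
Poisson process with mean measure $\mu$. Given these points, their marks $u$ are
independent with laws $K(y,\cdot)$.
\end{description}
All three are immediate from the construction. For the first, choose pieces that
respect the given sets. For the other two, note that i.i.d.\ points remain
i.i.d.\ when they are mapped or independently marked.

Let $X$ be a standard Borel space with a finite non-atomic measure $\nu$. Let
$D^+$ be the cone of finite positive discrete measures on $X$, with the
$\sigma$-field generated by the maps $\eta\mapsto\eta(A)$.

\begin{definition}
The gamma process on $(X,\nu)$ is the random measure $\eta=\sum z\delta_x$,
where $(x,z)$ runs over a Poisson process on $X\times\R_+$ with mean measure
$\nu(dx)\,z^{-1}e^{-z}dz$. Its law is denoted by $\PG$.
\end{definition}

This is the construction given in~\cite[Sections~2 and~4]{TVY00}. The mean of
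$\eta(X)$ is $\nu(X)<\infty$, so $\PG$ is a probability measure on $D^+$.

Let $\M$ be the multiplicative group of Borel functions $a:X\to\R_+$ with
$\int_X|\log a|\,d\nu<\infty$. The multiplier $M_a$ sends $\sum z\delta_x$ to
$\sum a(x)z\delta_x$, and $M_a\PG$ denotes the image of $\PG$ under this map. A
given $\nu$-null set a.s.\ carries no atom of $\eta$, so changing $a$ on such a
set affects nothing below.

\section{Multiplicative quasi-invariance}\label{s:main}

\begin{theorem}[{\cite[Theorem~3]{TVY00}}]\label{th:main}
Let $a\in\M$. Then $a$ and $1/a$ are $\eta$-integrable for $\PG$-almost every
$\eta$, the measures $M_a\PG$ and $\PG$ are equivalent, and
\begin{equation}\label{density}
\frac{d(M_a\PG)}{d\PG}(\eta)=
\exp\left(-\int_X\log a\,d\nu-\int_X\Big(\frac1a-1\Big)d\eta\right).
\end{equation}
\end{theorem}

\begin{proof}
Let $\Pi$ be a Poisson process on $X\times\R_+\times\R_+$ with mean measure
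$$
m=\nu(dx)\,\frac{dz}z\,e^{-u}du .
$$
For every $a\in\M$ put
$$
\Pi_a=\{(x,z,u)\in\Pi:\ z<a(x)u\},\qquad
\eta_a=\sum_{(x,z,u)\in\Pi_a}z\delta_x .
$$

{\it Step 1. The laws.}
In the region $u>z/a(x)$ we have
$$
m=\Big(\nu(dx)\,z^{-1}e^{-z/a(x)}dz\Big)\Big(e^{-(u-z/a(x))}du\Big).
$$
By the marking property, $\eta_1$ has law $\PG$, and, given the pairs $(x,z)$
occurring in $\Pi_a$, the excesses $u-z/a(x)$ are independent standard
exponential variables. The map $(x,z,u)\mapsto(x,a(x)z,u)$ preserves $m$ and
takes $\{z<u\}$ onto $\{z<a(x)u\}$. Hence $\eta_a$ has law $M_a\PG$.

\smallskip
{\it Step 2. The unmatched points.}
Let $a,b\in\M$. The set $\Pi_b\setminus\Pi_a$ is the part of $\Pi$ in the region
$a(x)u\le z<b(x)u$, so it is independent of $\Pi_a$. Integrating first in $z$,
we see that its number of points is Poisson with mean
\begin{equation}\label{mean}
\int_X\log^+\frac ba\,d\nu<\infty .
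\end{equation}
In particular, $\Pi_b\setminus\Pi_1$ is a.s.\ finite, so $\eta_b(X)<\infty$ a.s.
By Step~1, this says that every $b\in\M$ is $\eta$-integrable for $\PG$-almost
every $\eta$.

\smallskip
{\it Step 3. The probability of coincidence.}
We have $\Pi_a=\Pi_b$ exactly when $\Pi_b\setminus\Pi_a$ is empty and the excess
of every point of $\Pi_a$ is greater than $z\,(1/b(x)-1/a(x))$. By Steps~1
and~2, the conditional probability of this, given the pairs $(x,z)$ occurring in
$\Pi_a$, is $w_{a,b}(\eta_a)$, where
\begin{equation}\label{w}
w_{a,b}(\eta)=\exp\left(-\int_X\log^+\frac ba\,d\nu\right)
\exp\left(-\int_X\Big(\frac1b-\frac1a\Big)^{\!+}d\eta\right).
\end{equation}

{\it Step 4. Conditioning in two ways.}
On the event $E=\{\Pi_a=\Pi_1\}$ we have $\eta_a=\eta_1$. Therefore, for every
measurable $A\subset D^+$,
\begin{equation}\label{twoways}
\int_A w_{a,1}\,d(M_a\PG)=\Prob(\eta_a\in A,\,E)
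=\Prob(\eta_1\in A,\,E)=\int_A w_{1,a}\,d\PG .
\end{equation}
Since $(1-1/a)^+\le1$, the function $w_{a,1}$ is positive on all of $D^+$. So
$M_a\PG$ has density $w_{1,a}/w_{a,1}$ with respect to $\PG$. The identity
$t^+-(-t)^+=t$ turns this ratio into~(\ref{density}). It is positive
$\PG$-almost everywhere by Step~2 with $b=1/a$, so the two measures are
equivalent.
\end{proof}

\noindent{\bf Remarks. 1.}
By~(\ref{mean}), $\Prob(E)=\exp(-\int_X|\log a|\,d\nu)$. Hence the proof also
gives the estimate
$$
\sup_A|M_a\PG(A)-\PG(A)|\le1-\exp\left(-\int_X|\log a|\,d\nu\right).
$$

{\bf 2.}
Multiplying~(\ref{density}) by $\exp\int_Xa^{-1}d\eta$, one recovers the
invariance property of the quasi-Lebesgue measure
$\tilde P_\Gamma=e^{\eta(X)}\PG$ of~\cite{TVY00}, namely
$M_a\tilde P_\Gamma=\exp(-\int_X\log a\,d\nu)\,\tilde P_\Gamma$.

\section{The role of the hypotheses, and other L\'evy processes}\label{s:further}

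The two statements of this section belong to the circle of questions treated by
Lifshits and Shmileva~\cite{LS01}. They gave a general criterion for
multiplicative quasi-invariance, and showed that it holds for many laws that are
not absolutely continuous with respect to $\PG$. We include the statements
because the coupling proves them quickly, and claim no novelty for them.

First, the group $\M$ cannot be enlarged. Here we regard $M_a\PG$ as a law on
discrete measures of possibly infinite mass.

\begin{proposition}
If $a:X\to\R_+$ is a Borel function with $\int_X|\log a|\,d\nu=\infty$, then
$M_a\PG$ and $\PG$ are mutually singular.
\end{proposition}

\begin{proof}
Step~1 applies to any Borel function $b:X\to\R_+$. The region
$\{1<u\le z<b(x)u\}$ has $m$-measure $e^{-1}\int_X\log^+b\,d\nu$, and each point
of $\Pi$ in it contributes more than $1$ to $\eta_b(X)$. So if
$\int_X\log^+b\,d\nu=\infty$, then $\int_Xb\,d\eta=\infty$ for $\PG$-almost
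every $\eta$.

This applies to $b=a$ or to $b=1/a$. In the first case $M_a\PG$ is concentrated
on measures of infinite mass. In the second, the set
$\{\eta:\int_Xa^{-1}d\eta<\infty\}$ is null for $\PG$ and has full measure for
$M_a\PG$.
\end{proof}

Second, the exponential law of the marks matters only for the form of the
density.

\begin{proposition}
Let $G$ be a probability measure on $\R_+$ whose tail $k(z)=G(z,\infty)$ is
everywhere positive and satisfies $\int_1^\infty k(z)\,dz/z<\infty$. Let $P$ be
the law of $\sum z\delta_x$, taken over a Poisson process with mean measure
$\nu(dx)\,k(z)\,dz/z$. Then $M_aP$ is equivalent to $P$ for every $a\in\M$.
\end{proposition}

\begin{proof}
The law $P$ lives on $D^+$, since the charges $z\le1$ have a sum of finite mean
and there are finitely many others. Repeat the proof of Theorem~\ref{th:main}
with $G(du)$ in place of $e^{-u}du$. In Step~1 the marks in $\Pi_a$ now have law
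$G$ conditioned on $u>z/a(x)$, and $\eta_a$ has law $M_aP$. Step~2 is unchanged.

The second factor in~(\ref{w}) becomes the product of $1-p(x,z)$ over the atoms
$z\delta_x$ of $\eta_a$ (their positions are a.s.\ distinct, since $\nu$ is
non-atomic), where
$$
p(x,z)=\left(1-\frac{k(z/b(x))}{k(z/a(x))}\right)^{\!+}<1
$$
is the conditional probability that the corresponding point is not in $\Pi_b$.
The mean of $\sum p(x,z)$ is the mean number of points of $\Pi_a\setminus\Pi_b$,
which is finite by Step~2. Hence $w_{a,b}(\eta_a)>0$ a.s. As in~(\ref{twoways}),
the measures $w_{a,1}\cdot M_aP$ and $w_{1,a}\cdot P$ coincide. The first is
equivalent to $M_aP$ and the second to $P$.
\end{proof}

\end{document}
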